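\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amssymb,amsmath,enumerate,hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\m}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\sC}{\mathsf C}
\newcommand{\sS}{\mathsf S}
\newcommand{\sd}{\mathsf d}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Static and dynamical transport without curvature bounds]{Static and Dynamical Optimal Transport in Metric Measure Spaces without Curvature Bounds}
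\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A Cheeger energy or a local Dirichlet form gives rise to two transport distances between probability densities: a dynamical one of Benamou--Brenier type, and a dual one defined by Hamilton--Jacobi subsolutions. Ambrosio, Erbar, and Savar\'e proved an inequality between them and left equality open. We settle this question with three results.
Firstly, the dual distance is always a Monge--Kantorovich distance, and it is the lower semicontinuous envelope of the dynamical one.
Secondly, the two distances can differ, already for a compactly supported measure on $\R^3$.
Thirdly, they agree under a weak concentration property, which follows from a spectral gap or from the existence of a heat kernel.
The proofs combine a regularisation in time, over non-centred windows as in the theory of metric graphs, with an iteration that removes the remainder left by a partial transport.
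\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the relation between static and dynamical optimal transport in spaces that carry a notion of gradient but satisfy no curvature bound.

\smallskip

Let $(X,\m)$ be a probability space. Let $|Df|$ denote either the minimal relaxed slope on a metric measure space, or the square root of the carr\'e du champ of a strongly local Dirichlet form; see Section~\ref{sec:prelim} for the precise setting. Ambrosio, Erbar, and Savar\'e \cite{AES} introduced two extended distances between probability densities $\mu$ and $\nu$. The \emph{dynamical distance} is given by
\[
 W^2(\mu,\nu):=\inf\int_0^1c_t^2\dd t ,
\]
where one minimises over curves of probability densities $(\rho_t)_{t\in[0,1]}$ from $\mu$ to $\nu$ that satisfy the \emph{continuity inequality}
\begin{equation}\label{eq:CI-intro}
 \Big|\int f(\rho_t-\rho_s)\dd\m\Big|\le\int_s^tc_r\Big(\int|Df|^2\rho_r\dd\m\Big)^{1/2}\dd r
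\end{equation}
for all bounded $f$ with bounded gradient. The \emph{dual distance} is given by
\[
 W_*^2(\mu,\nu):=2\sup\Big\{\int(\varphi_1\nu-\varphi_0\mu)\dd\m\ :\ \partial_t\varphi_t+\tfrac12|D\varphi_t|^2\le0\Big\}.
\]

On a closed Riemannian manifold both coincide with the $L^2$-Wasserstein distance, by the formula of Benamou and Brenier \cite{BB}. In general, it is shown in \cite{AES} that $W_*\le W$. Under the Bakry--\'Emery curvature condition, it is also shown there that $W$ is the length distance induced by $W_*$. Whether $W=W_*$ was left open.

The difficulty is that $|Df|$ is only defined almost everywhere, so admissible curves must remain absolutely continuous with respect to $\m$. Without a curvature bound, nothing prevents a minimising sequence from concentrating on a null set. Nor is there a spatial smoothing that respects \eqref{eq:CI-intro}.

\subsection*{The dual distance}

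Our first result holds without any assumption on the space. We prove in Theorem~\ref{thm:dual} and Corollary~\ref{cor:envelope} that
\begin{equation}\label{eq:main-intro}
 W_*^2(\mu,\nu)=\min_{\pi}\int\sd^2\dd\pi
 =\liminf_{(\mu',\nu')\to(\mu,\nu)}W^2(\mu',\nu').
\end{equation}
Here $\sd$ is the intrinsic distance, realised on the spectrum of $L^\infty(\m)$, the minimum is over couplings of $\mu$ and $\nu$, and the convergence is in $L^1(\m)$.

The proof uses a minimax argument and a mollification in time, whose window is adapted from the work of Erbar, Forkert, Maas, and Mugnolo \cite{EFMM} on metric graphs. To prove a Benamou--Brenier formula in the absence of a flow map, they combine Hopf--Lax duality with a regularisation by \emph{non-centred averages}. The averaging window is moved along an edge at a slightly modified speed, so that at a vertex it lies entirely on one side. We apply this device in the time variable. The quadratic structure of the Hamilton--Jacobi inequality then absorbs the change of speed, and the one-sided windows at $t=0$ and $t=1$ move the boundary values in the favourable direction. This turns approximate subsolutions into exact ones.

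\subsection*{The Benamou--Brenier formula}

The relaxation in \eqref{eq:main-intro} cannot be dropped. In Theorem~\ref{thm:example} we construct a compactly supported measure on $\R^3$ and two bounded densities with
\[
 W_*(\mu,\nu)\le\sqrt6\qquad\text{and}\qquad W(\mu,\nu)=+\infty .
\]
The measure lives on an uncountable family of metric graphs. Its Cheeger energy is an irreducible Dirichlet form, so the answer is negative in both settings of \cite{AES}.

The obstruction is the presence of $1$-Lipschitz functions whose values spread over larger and larger intervals. Once this is excluded, the formula holds. Suppose that
\begin{quote}
uniformly bounded functions whose gradients tend to zero uniformly approach, in measure, the set of functions with zero gradient.
\end{quote}
Then $W=W_*$ for \emph{all} pairs of densities, by Theorem~\ref{thm:BB}. This concentration property follows from a weak Poincar\'e inequality, from a compact Sobolev embedding, and from the mere existence of a heat kernel. The result thus covers measurable coefficients on arbitrary bounded domains, as well as infinite-dimensional spaces with a spectral gap. We do not claim that the property is necessary, but the example shows that irreducibility cannot replace it.

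\medskip

A Benamou--Brenier formula on general metric measure spaces was obtained by Gigli and Han \cite{GH} for curves with uniformly bounded densities. This restriction was removed for metric graphs in \cite{EFMM}. Stepanov and Trevisan \cite{ST} treat arbitrary curves of measures, with pointwise Lipschitz constants in place of weak gradients. For certain configuration spaces with a curvature bound, Suzuki \cite{Suz} has recently characterised the heat flow as a gradient flow for the static distance.

Intrinsic distances between measurable sets appear in the work of Hino and Ram\'irez \cite{HR}, whose proof of Varadhan's formula also bounds subsolutions by the distance. The realisation of such distances on a spectrum goes back to Weaver \cite{Wea}.

Two further ideas are borrowed. Beiglb\"ock, L\'eonard, and Schachermayer \cite{BLS} showed that duality gaps in static problems with Borel costs disappear if a vanishing amount of mass may be left behind; Theorem~\ref{thm:dual}(ii) is a dynamical counterpart. The use of background mass to carry a small error is suggested by the comparison between $W_2$ and the $\dot H^{-1}$-norm; see \cite{Pey}.

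\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} fixes the setting and introduces the three transport costs. Section~\ref{sec:dual} contains the regularisation procedure and the proof of \eqref{eq:main-intro}. The counterexample is presented in Section~\ref{sec:example}. In Section~\ref{sec:BB} we prove the exact formula under the concentration property.

\section{Preliminaries}\label{sec:prelim}

Throughout, $(X,\m)$ is a probability space and $L^p:=L^p(X,\m)$. For $f\in L^\infty$ and $\mu\in L^1$ we write $\ip f\mu:=\int f\mu\dd\m$ and $|\mu|:=\|\mu\|_{L^1}$. A \emph{pair} $(\mu,\nu)$ consists of two nonnegative functions in $L^1$ with $|\mu|=|\nu|$. It will be convenient not to normalise the mass.

\subsection{Gradient structures}

We only use two rules of calculus.

\begin{definition}[Gradient structure]
A \emph{gradient structure} is a set $\cA\subseteq L^\infty$, dense in $L^2$, together with a map $\cA\ni f\mapsto|Df|\in L^\infty_+$ with the following properties.
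\begin{enumerate}[({A}1)]
\item If $F=(f_1,\dots,f_n)\in\cA^n$ and $\Phi\in C^1(\R^n)$, then $\Phi(F)\in\cA$ and
\[
 |D\Phi(F)|\le\sum_{i=1}^n|\partial_i\Phi(F)|\,|Df_i|.
\]
\item Let $f_n\in\cA$ and $|Df_n|\le g_n$. If $f_n\to f$ and $g_n\to g$ in $L^2$, with $f,g\in L^\infty$, then $f\in\cA$ and $|Df|\le g$.
\end{enumerate}
We set $\cL:=\{f\in\cA:|Df|\le1\}$. A function $q\in\cA$ is \emph{invariant} if $|Dq|=0$.
\end{definition}

By (A1), $\cA$ is an algebra containing the constants, and $f\mapsto|Df|$ is a pointwise seminorm.

\begin{example}\label{ex:settings}
Both settings of \cite{AES} are covered.
\begin{enumerate}[(i)]
\item Let $X$ be a complete separable metric space, or an extended metric-topological space as in \cite{AES}. Let $|Df|$ be the minimal relaxed slope \cite{AGS,AES}, and let $\cA$ consist of the bounded Sobolev functions with bounded slope. Then (A2) is the closure property of relaxed slopes. Property (A1) follows by approximation from the same inequality for asymptotic Lipschitz constants.
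\item Let $\mathcal E$ be a strongly local symmetric Dirichlet form on $L^2$ with carr\'e du champ $\Gamma$ and $\mathcal E(1)=0$. Put $|Df|=\Gamma(f)^{1/2}$, and suppose that the set $\cA$ of bounded $f\in D(\mathcal E)$ with bounded $\Gamma(f)$ is dense in $L^2$. Then (A1) follows from the chain rule \cite{BH}, and (A2) from closedness and Mazur's lemma.
\end{enumerate}
\end{example}

From now on a gradient structure is fixed.

\begin{lemma}\label{lem:basic}
The following assertions hold.
\begin{enumerate}[(i)]
\item Every $g\in L^\infty$ is the a.e.\ limit of a uniformly bounded sequence in $\cA$, which can be chosen nonnegative if $g\ge0$.
\item Let $r\mapsto f_r$ and $r\mapsto g_r$ be continuous maps from $[s,t]$ to $L^\infty$, with $f_r\in\cA$ and $|Df_r|\le g_r$. Then $\int_s^tf_r\dd r\in\cA$ and $|D\int_s^tf_r\dd r|\le\int_s^tg_r\dd r$.
\item There is a $\sigma$-algebra $\cI$ such that the invariant functions are exactly the bounded $\cI$-measurable functions.
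\end{enumerate}
\end{lemma}

\begin{proof}
(i): Compose an approximating sequence with a $C^1$ truncation. If $g\ge0$, approximate $\sqrt g$ and take squares.

(ii): Apply (A1) and (A2) to Riemann sums.

(iii): The invariant functions form a unital algebra by (A1), which is closed under bounded a.e.\ convergence by (A2). The monotone class theorem gives the claim.
\end{proof}

\subsection{The static cost}

Let $K$ be the Gelfand spectrum of $L^\infty$. It is a compact Hausdorff space, and we identify $L^\infty$ with $C(K)$. This identification respects the order and the composition with continuous functions. A measurable set $E\subseteq X$ corresponds to a closed and open set $\hat E\subseteq K$, and $f\le g$ holds a.e.\ on $E$ if and only if it holds everywhere on $\hat E$. Each $\mu\in L^1_+$ defines a Radon measure on $K$ through $f\mapsto\ip f\mu$.

\begin{definition}[Intrinsic distance and static cost]
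For $x,y\in K$ and a pair $(\mu,\nu)$ we set
\[
 \sd(x,y):=\sup_{f\in\cL}|f(x)-f(y)|,\qquad
 \sS(\mu,\nu):=\min_{\pi\in\Pi(\mu,\nu)}\int\sd^2\dd\pi ,
\]
where $\Pi(\mu,\nu)$ is the set of Radon measures on $K\times K$ with marginals $\mu$ and $\nu$.
\end{definition}

The function $\sd$ is a lower semicontinuous pseudo-distance with values in $[0,\infty]$. All multiples of an invariant function $q$ belong to $\cL$, so
\begin{equation}\label{eq:invariant}
 q(x)=q(y)\qquad\text{whenever }\sd(x,y)<\infty .
\end{equation}
We recall two standard consequences of the compactness of $K$; see \cite{Kel} and \cite[Section~2]{AES}.

\begin{proposition}[Kantorovich duality]\label{prop:Kant}
For a lower semicontinuous cost $k:K\times K\to[0,\infty]$, the minimum $\min_{\pi\in\Pi(\mu,\nu)}\int k\dd\pi$ is attained. If a net of such costs increases to $k$, the minima increase to the minimum for $k$. If $k$ is finite and continuous, the minimum equals
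\[
 \sup\big\{\ip b\nu-\ip a\mu\ :\ a,b\in C(K),\ b(y)-a(x)\le k(x,y)\big\}.
\]
\end{proposition}

\subsection{The dynamical and dual costs}

\begin{definition}[Dynamical cost]
An \emph{admissible curve} is a family $(\rho_t)_{t\in[0,1]}$ in $L^1_+$, with $t\mapsto\ip g{\rho_t}$ measurable for each $g\in L^\infty$, together with a nonnegative $c\in L^2(0,1)$ such that
\begin{equation}\label{eq:CI}
 \ip f{\rho_t-\rho_s}\le\frac12\int_s^t\Big(c_r^2+\ip{|Df|^2}{\rho_r}\Big)\dd r
 \qquad\text{for all }f\in\cA\text{ and }s\le t.
\end{equation}
We let $\sC(\mu,\nu)$ be the infimum of $\int_0^1c_t^2\dd t$ over admissible curves with $\rho_0=\mu$ and $\rho_1=\nu$.
\end{definition}

Taking constant $f$ shows that $|\rho_t|$ is constant, and taking $\pm f$ shows that $t\mapsto\ip f{\rho_t}$ is absolutely continuous. Differentiating and optimising over multiples of $f$, we see that \eqref{eq:CI} is equivalent to \eqref{eq:CI-intro}. The advantage of \eqref{eq:CI} is that it is linear in $(\rho,c^2)$. Thus $\sC$ is positively $1$-homogeneous, and for pairs $(\mu_k,\nu_k)$ with $\sum_k|\mu_k|<\infty$ we have
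\begin{equation}\label{eq:subadd}
 \sC\Big(\sum_{k=0}^\infty\mu_k,\sum_{k=0}^\infty\nu_k\Big)\le\sum_{k=0}^\infty\sC(\mu_k,\nu_k).
\end{equation}

\begin{definition}[Dual cost]
A \emph{subsolution} is a map $\varphi\in C^1([0,1];L^\infty)$ such that $\varphi_t\in\cA$ and $\partial_t\varphi_t+\frac12|D\varphi_t|^2\le0$ for every $t$. We set
\[
 J_{\mu,\nu}(\varphi):=\ip{\varphi_1}\nu-\ip{\varphi_0}\mu,\qquad
 \sC_*(\mu,\nu):=2\sup\{J_{\mu,\nu}(\varphi):\varphi\text{ is a subsolution}\}.
\]
\end{definition}

Note that subsolutions are nonincreasing in time. For probability densities we have $W^2=\sC$ and $W_*^2=\sC_*$. The regularity in time imposed on curves and subsolutions does not affect the results; see Remark~\ref{rem:conventions}.

\section{The dual distance}\label{sec:dual}

This section is devoted to the following result.

\begin{theorem}[Static formula and partial transport]\label{thm:dual}
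For every pair $(\mu,\nu)$ the following statements hold.
\begin{enumerate}[(i)]
\item $\sS(\mu,\nu)=\sC_*(\mu,\nu)\le\sC(\mu,\nu)$.
\item If $\sC_*(\mu,\nu)<\infty$, there exist pairs $(\alpha_n,\beta_n)$ with $\alpha_n\le\mu$ and $\beta_n\le\nu$ such that
\[
 |\mu-\alpha_n|=|\nu-\beta_n|\to0\qquad\text{and}\qquad\limsup_{n\to\infty}\sC(\alpha_n,\beta_n)\le\sC_*(\mu,\nu).
\]
\end{enumerate}
\end{theorem}

\subsection{Subsolutions and the intrinsic distance}

There may be no curves in $X$ along which a subsolution could be integrated. Instead, we convert a subsolution into a Lipschitz function by measuring the time it spends above a moving level.

\begin{lemma}[Separation]\label{lem:sep}
Let $\varphi$ be a subsolution, let $0\le s<t\le1$ and $a<b$, and let $0<R<\sqrt{2(b-a)(t-s)}$. Then there exists $f\in\cL$ with $0\le f\le R$ such that, on $K$,
\[
 f=0\ \text{ where }\varphi_s\le a,\qquad f=R\ \text{ where }\varphi_t\ge b .
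\]
In particular, for all $x,y\in K$,
\begin{equation}\label{eq:HL}
 \varphi_t(y)-\varphi_s(x)\le\frac{\sd^2(x,y)}{2(t-s)} .
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda:=R/(t-s)$ and $b':=b-\frac12\lambda^2(t-s)$, so that $a<b'$. The function $\psi_r:=\varphi_r-\frac12\lambda^2(r-s)$ satisfies
\[
 \lambda|D\psi_r|\le\tfrac12\lambda^2+\tfrac12|D\varphi_r|^2\le-\partial_r\psi_r .
\]
Choose a nondecreasing $H\in C^1(\R)$ with $H=0$ on $(-\infty,a]$ and $H=1$ on $[b',\infty)$, and define
\[
 f:=\lambda\int_s^tH(\psi_r)\dd r .
\]
By (A1) we have $\lambda|DH(\psi_r)|\le-\partial_rH(\psi_r)$. Lemma~\ref{lem:basic}(ii) therefore gives $|Df|\le H(\psi_s)-H(\psi_t)\le1$. Since $\psi_r$ decreases in $r$, the integrand vanishes for all $r$ where $\varphi_s\le a$, and it equals $1$ for all $r$ where $\varphi_t\ge b$.

To obtain \eqref{eq:HL} when its left-hand side is positive, take $a=\varphi_s(x)$ and $b=\varphi_t(y)$. Then $\sd(x,y)\ge R$ for every admissible $R$.
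\end{proof}

\begin{proof}[Proof of (i) in Theorem~\ref{thm:dual}]
\emph{Step 1: $\sC_*\le\sS$.} Integrate \eqref{eq:HL}, with $s=0$ and $t=1$, against an optimal coupling.

\medskip
\emph{Step 2: $\sS\le\sC_*$.} The distance $\sd$ is the supremum of the directed family of continuous functions $\|F(x)-F(y)\|_\infty$, where $F\in\cL^n$ and $n\ge1$. By Proposition~\ref{prop:Kant} it suffices to show that $\ip b\nu-\ip a\mu\le\frac12\sC_*(\mu,\nu)$ whenever
\[
 b(y)-a(x)\le\tfrac12\|F(x)-F(y)\|_\infty^2\qquad\text{on }K\times K.
\]
We use the Hopf--Lax formula in $(\R^n,\|\cdot\|_\infty)$:
\[
 \psi(t,z):=\min_{x\in K}\Big\{a(x)+\frac{\|z-F(x)\|_\infty^2}{2t}\Big\},\qquad t>0,\ z\in\R^n.
\]
This function is locally Lipschitz. Consider a point of differentiability, a minimiser $x$, and $r:=\|z-F(x)\|_\infty$. Using $x$ as a competitor at nearby points gives $\partial_t\psi=-r^2/(2t^2)$ and $\|\nabla_z\psi\|_1\le r/t$. Hence $\partial_t\psi+\frac12\|\nabla_z\psi\|_1^2\le0$ a.e.

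Let $\Phi$ be the mollification of $\psi(\cdot+2\delta,\cdot)$ by a kernel supported in $[-\delta,\delta]^{1+n}$. By convexity, $\Phi$ satisfies the same inequality for $t\ge0$. Thus $\varphi_t:=\Phi(t,F)$ is a subsolution by (A1). We have $\varphi_0\le a+\delta/2$, while $\varphi_1$ converges uniformly to $\psi(1,F)\ge b$ as $\delta\to0$. This proves the claim.

\medskip
\emph{Step 3: $\sC_*\le\sC$.} This inequality is due to \cite{AES}; we include the short argument. Let $(\rho,c)$ be an admissible curve from $\mu$ to $\nu$ and let $\varphi$ be a subsolution. The function $G(s,r):=\ip{\partial_s\varphi_s}{\rho_r}$ is continuous on $[0,1]^2$, because $\partial_s\varphi_s$ lies in the uniform closure of $\cA$ and depends continuously on $s$. For $s<t$, \eqref{eq:CI} yields
\begin{align*}
 \ip{\varphi_t}{\rho_t}-\ip{\varphi_s}{\rho_s}
 &=\ip{\varphi_t-\varphi_s}{\rho_t}+\ip{\varphi_s}{\rho_t-\rho_s}\\
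 &\le\int_s^t\Big(G(r,t)+\tfrac12c_r^2-G(s,r)\Big)\dd r .
\end{align*}
Summing over a partition whose mesh tends to zero, we obtain $J_{\mu,\nu}(\varphi)\le\frac12\int_0^1c_r^2\dd r$.
\end{proof}

\subsection{Regularisation of approximate subsolutions}

Let $\cT$ be the vector space of functions $\varphi_t=\Phi(t,F)$, $t\in[0,1]$, with $F\in\cA^n$, $\Phi\in C^1(\R^{1+n})$, and $n\ge1$. For $\varphi\in\cT$ we put
\[
 h_t(\varphi):=\partial_t\varphi_t+\tfrac12|D\varphi_t|^2,\qquad
 e(\varphi):=\int_0^1h_t(\varphi)_+\dd t\in L^\infty .
\]
By (A1), $t\mapsto|D\varphi_t|$ is continuous in $L^\infty$. Both $h_t$ and the \emph{defect} $e$ are pointwise convex in $\varphi$.

The following averages are the analogue in time of those in \cite[Section~3]{EFMM}. For $\delta\in(0,1)$ we fix a smooth probability density $k_\delta$ with compact support in $(0,\delta)$.

\begin{definition}[Non-centred averages]
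For $\varphi\in L^\infty((0,1)\times X)$ and $t\in[0,1]$ we define
\[
 \varphi^\delta_t:=(1-\delta)\int_0^\delta k_\delta(s)\,\varphi_{(1-\delta)t+s}\dd s .
\]
\end{definition}

Only times in $(0,1)$ are involved, and $t\mapsto\varphi_t^\delta$ is smooth with values in $L^\infty$.

\begin{lemma}\label{lem:avg}
Let $\varphi\in\cT$ be bounded by $B$ in absolute value, and put $\tilde e(\varphi):=e(\varphi)\wedge2B$. Then $\varphi^\delta_t\in\cA$ for all $t$, and
\begin{gather}
 \partial_t\varphi_t^\delta+\tfrac12|D\varphi_t^\delta|^2\le\|k_\delta\|_\infty\,e(\varphi),\label{eq:avg1}\\
 \varphi_0^\delta\le(1-\delta)\big(\varphi_0+\tilde e(\varphi)\big),\qquad
 \varphi_1^\delta\ge(1-\delta)\big(\varphi_1-\tilde e(\varphi)\big).\label{eq:avg2}
\end{gather}
\end{lemma}

\begin{proof}
Both terms on the left of \eqref{eq:avg1} acquire the factor $(1-\delta)^2$. By Lemma~\ref{lem:basic}(ii) and Jensen's inequality, their sum is at most
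\[
 (1-\delta)^2\int_0^\delta k_\delta(s)\,h_{(1-\delta)t+s}(\varphi)\dd s\le\|k_\delta\|_\infty\,e(\varphi).
\]
Since $\partial_t\varphi_t\le h_t(\varphi)_+$, we have $\varphi_1-\tilde e(\varphi)\le\varphi_r\le\varphi_0+\tilde e(\varphi)$ for all $r$. This gives \eqref{eq:avg2}.
\end{proof}

\begin{proposition}[Stability]\label{prop:stab}
Let $(\varphi^n)_n$ be a uniformly bounded sequence in $\cT$ with $e(\varphi^n)\to0$ in $L^1$. Then, for every pair $(\mu,\nu)$,
\[
 \limsup_{n\to\infty}J_{\mu,\nu}(\varphi^n)\le\tfrac12\sC_*(\mu,\nu).
\]
\end{proposition}

\begin{proof}
We may assume that $J_{\mu,\nu}(\varphi^n)$ converges to a limit $\ell$. By Mazur's lemma and the convexity of $e$, we may also assume that $\varphi^n$ converges in $L^2((0,1)\times X)$ to a bounded function $\varphi$.

Fix $\delta$ and $t$. Then $(\varphi^n)_t^\delta\to\varphi_t^\delta$ and $\partial_t(\varphi^n)_t^\delta\to\partial_t\varphi_t^\delta$ in $L^2$. By \eqref{eq:avg1},
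\[
 |D(\varphi^n)_t^\delta|^2\le2\|k_\delta\|_\infty\,e(\varphi^n)-2\partial_t(\varphi^n)_t^\delta .
\]
The right-hand side converges to $-2\partial_t\varphi_t^\delta$ in $L^1$, so its square root converges in $L^2$. Property (A2) shows that $\varphi^\delta$ is a subsolution.

We now integrate \eqref{eq:avg2} against $\mu$ and $\nu$. The functions $\tilde e(\varphi^n)$, $(\varphi^n)^\delta_0$, and $(\varphi^n)^\delta_1$ are uniformly bounded and converge in measure. Hence
\[
 (1-\delta)\ell\le J_{\mu,\nu}(\varphi^\delta)\le\tfrac12\sC_*(\mu,\nu).
\]
It remains to let $\delta\to0$.
\end{proof}

The uniform bound on $\varphi^n$ is essential. In the next proof it is obtained by allowing some mass to be left behind.

\subsection{Conclusion of the proof of the relaxed formula}

\begin{proof}[Proof of (ii) in Theorem~\ref{thm:dual}]
\emph{Step 1: a penalised problem.} For $\kappa,M>0$, let $\mathcal K_M$ be the set of triples $(\alpha,\beta,\rho)$ with $0\le\alpha\le\mu$ and $0\le\beta\le\nu$ on $X$, and $0\le\rho\le M$ on $(0,1)\times X$. This set is convex and compact for the weak $L^1$ topologies. For $\varphi\in\cT$ define
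\begin{align*}
 B(\alpha,\beta,\rho;\varphi)&:=J_{\alpha,\beta}(\varphi)-\int_0^1\ip{h_t(\varphi)}{\rho(t,\cdot)}\dd t,\\
 \Lambda(\alpha,\beta,\rho;\varphi)&:=\kappa\big(|\mu|-|\alpha|\big)+B(\alpha,\beta,\rho;\varphi).
\end{align*}
The function $\Lambda$ is continuous and affine on $\mathcal K_M$, and concave on $\cT$. The minimax theorem \cite{Fan} gives
\begin{align*}
 v_M&:=\min_{\mathcal K_M}\,\sup_{\cT}\Lambda=\sup_{\cT}\,\min_{\mathcal K_M}\Lambda\\
 &\phantom{:}=\sup_{\varphi\in\cT}\Big\{\ip{\kappa-(\varphi_0+\kappa)_+}\mu+\ip{\varphi_1\wedge0}\nu-M\int e(\varphi)\dd\m\Big\}.
\end{align*}

Choose $\Theta\in C^1(\R)$ with $0\le\Theta'\le1$, $|\Theta|\le\kappa+1$, and $\Theta(r)=r$ on $[-\kappa,0]$. Then $\kappa-(r+\kappa)_+\le-\Theta(r)$ and $r\wedge0\le\Theta(r)$ for all $r$. Moreover, $h_t(\Theta(\varphi))\le\Theta'(\varphi_t)h_t(\varphi)$ by (A1), so $e(\Theta(\varphi))\le e(\varphi)$. It follows that
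\[
 v_M\le\sup\Big\{J_{\mu,\nu}(\varphi)-M\int e(\varphi)\dd\m\ :\ \varphi\in\cT,\ |\varphi|\le\kappa+1\Big\}.
\]
This supremum is nonnegative and $J_{\mu,\nu}$ is bounded on the constraint set. The defects of almost maximisers therefore tend to zero in $L^1$ as $M\to\infty$. Proposition~\ref{prop:stab} yields $\limsup_{M\to\infty}v_M\le\frac12\sC_*(\mu,\nu)$.

For $M$ large we thus find $(\alpha,\beta,\rho)\in\mathcal K_M$ such that $a:=\sup_\varphi B(\alpha,\beta,\rho;\varphi)\ge0$ satisfies
\begin{equation}\label{eq:penal}
 \kappa|\mu-\alpha|+a\le\tfrac12\sC_*(\mu,\nu)+1/\kappa .
\end{equation}
Constant test functions show that $|\alpha|=|\beta|$. We claim that $\sC(\alpha,\beta)\le2a$. In view of \eqref{eq:penal}, the theorem then follows by taking $\kappa=n$.

\medskip
\emph{Step 2: the curve.} Fix $f\in\cA$ and set $u_f(t):=\ip f{\rho(t,\cdot)}$. Testing with $\varphi_t=\zeta(t)f$, where $\zeta\in C^1([0,1])$, gives
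\[
 \zeta(1)\ip f\beta-\zeta(0)\ip f\alpha-\int_0^1\zeta'u_f\dd t\le a+\tfrac12M\big\||Df|\big\|_\infty^2\int_0^1\zeta^2\dd t .
\]
The left-hand side is thus an $L^2$-bounded linear functional of $\zeta$. Hence $u_f$ has a representative in $H^1(0,1)$, with $u_f(0)=\ip f\alpha$ and $u_f(1)=\ip f\beta$.

For each $t$, the functional $f\mapsto u_f(t)$ is linear, positive, and bounded by $M\|f\|_{L^1}$. By Lemma~\ref{lem:basic}(i), it is represented by a unique function $\rho_t$ with $0\le\rho_t\le M$, and $\rho_0=\alpha$, $\rho_1=\beta$. By approximation, for each $g\in L^\infty$ the map $t\mapsto\ip g{\rho_t}$ is continuous and agrees a.e.\ with $\ip g{\rho(t,\cdot)}$.

\medskip
\emph{Step 3: the action.} Put $N_f(t):=\ip{|Df|^2}{\rho_t}$. Let $f_1,\dots,f_n\in\cA$, and let $\zeta_1,\dots,\zeta_n\in C^1_c(0,1)$ have disjoint supports. Testing with $\sum_i\zeta_i(t)f_i$ gives
\[
 \sum_{i=1}^n\int_0^1\Big(\zeta_iu_{f_i}'-\tfrac12\zeta_i^2N_{f_i}\Big)\dd t\le a .
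\]
Letting the $\zeta_i$ approximate the indicators of a measurable partition of $(0,1)$, we infer that $\int_0^1\max_i(u_{f_i}'-\frac12N_{f_i})\dd t\le a$.

Define $\frac12c^2$ as the essential supremum of the family $\{u_f'-\frac12N_f:f\in\cA\}$, which contains $0$. It is the supremum of a countable subfamily, so $\int_0^1c_t^2\dd t\le2a$ by monotone convergence. Since $u_f'\le\frac12(c^2+N_f)$ a.e., the curve satisfies \eqref{eq:CI}. This proves the claim.
\end{proof}

\begin{corollary}[Relaxed Benamou--Brenier formula]\label{cor:envelope}
On the set of pairs of probability densities, $W_*$ is the largest function below $W$ that is lower semicontinuous with respect to $L^1$-convergence.
\end{corollary}

\begin{proof}
The cost $\sC_*$ is a supremum of $L^1$-continuous functions, and $\sC_*\le\sC$. A recovery sequence is obtained by normalising the pairs in Theorem~\ref{thm:dual}(ii).
\end{proof}

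\begin{remark}\label{rem:conventions}
Suppose that the class of subsolutions is enlarged, for instance by lowering the regularity in time, in such a way that $W_*\le W$ remains valid. The resulting distance is a lower semicontinuous minorant of $W$, so it is unchanged by Corollary~\ref{cor:envelope}. Moreover, the curves constructed above and in Section~\ref{sec:BB} are weakly continuous in $L^1$. All results therefore remain true if this is added to the definition of $W$.
\end{remark}

\section{Lack of lower semicontinuity of the dynamical distance}\label{sec:example}

We now show that $W$ may be strictly larger than $W_*$.

\begin{theorem}\label{thm:example}
There exists a compactly supported Borel probability measure $\m$ on Euclidean $\R^3$ with the following properties, for the gradient structure of Example~\ref{ex:settings}(i).
\begin{enumerate}[(i)]
\item There are bounded probability densities $\mu,\nu$ with $W_*^2(\mu,\nu)\le6$ and $W(\mu,\nu)=+\infty$.
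\item Every invariant function is constant.
\end{enumerate}
\end{theorem}

The Cheeger energy of any Radon measure on Euclidean space is quadratic; see \cite{DLP}. The theorem therefore also provides a counterexample among irreducible Dirichlet forms.

\begin{proof}
\emph{Step 1: construction.} Let $Y:=\prod_{n\ge1}\{1,\dots,2^n\}$, endowed with the uniform product measure $p$. For $k\ge1$ put
\[
 Y_k:=\{s\in Y:s_n\ge2\text{ for all }n\ge k\},
\]
and let $T_k:Y_k\to Y$ subtract $1$ from every coordinate $s_n$ with $n\ge k$. The map $T_k$ is a measure-preserving bijection onto its image, and
\[
 p(T_kY_k)=p(Y_k)=\prod_{n\ge k}(1-2^{-n})\longrightarrow1 .
\]

We identify $Y$ homeomorphically with a Cantor subset of $(0,1)$. The map
\[
 \gamma(u,v,r):=\big((1-r)u,\,rv,\,r\big),\qquad u,v,r\in[0,1],
\]
parametrises a tetrahedron, and it is injective on $\{0<r<1\}$. Two opposite edges of the tetrahedron contain the points $a(s):=(s,0,0)$ and $b(s):=(0,s,1)$, $s\in Y$. We join $a(s)$ to $b(T_ks)$ by a segment for all $k$ and $s\in Y_k$. Let
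\[
 \Sigma_k:=\{\gamma(s,T_ks,r):s\in Y_k,\ 0<r<1\}.
\]
These sets are pairwise disjoint and lie in the interior of the tetrahedron. Let $\m_k$ be the law of $\gamma(s,T_ks,r)$, where $s$ has law $p(\,\cdot\mid Y_k)$ and $r$ is independent and uniform. We define
\[
 \m:=\frac13\Big(a_\#p+b_\#p+\sum_{k\ge1}2^{-k}\m_k\Big),\qquad
 \mu:=3\cdot\mathbf 1_{a(Y)},\qquad\nu:=3\cdot\mathbf 1_{b(Y)} .
\]
Thus $\mu\m=a_\#p$ and $\nu\m=b_\#p$.

\medskip
\emph{Step 2: the dual distance is finite.} Fix $k$. Let $s$ have law $p(\,\cdot\mid Y_k)$, and let $U$ be independent and uniform on $(0,\frac12)$. Consider the random path
\[
 \omega_t:=\gamma\big(s,T_ks,(2(t-U))_+\wedge1\big),\qquad t\in[0,1].
\]
It waits at $a(s)$ until time $U$, reaches $b(T_ks)$ at time $U+\frac12$, and stays there. The law of $\omega_t$ is at most $p(Y_k)^{-1}(a_\#p+b_\#p)+\m_k$. It therefore has a density $\rho^k_t$ that is bounded uniformly in $t$. Furthermore, $\int_0^1|\dot\omega_t|^2\dd t\le6$.

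The law of $\omega$ is thus a test plan. The minimal relaxed slope is a weak upper gradient along test plans \cite[Section~5]{AGS}, so for $f\in\cA$ and $t\le t'$,
\begin{equation}\label{eq:wug}
 |f(\omega_{t'})-f(\omega_t)|\le\int_t^{t'}|Df|(\omega_r)\,|\dot\omega_r|\dd r\qquad\text{almost surely}.
\end{equation}
Taking expectations gives \eqref{eq:CI} with $c_r^2=\mathbb E|\dot\omega_r|^2$. Hence $\sC(\rho_0^k,\rho_1^k)\le6$. As $k\to\infty$ we have $\rho_0^k\to\mu$ and $\rho_1^k\to\nu$ in $L^1$, and Corollary~\ref{cor:envelope} yields $\sC_*(\mu,\nu)\le6$.

\medskip
\emph{Step 3: the dynamical distance is infinite.} The coordinate $s\mapsto s_n$ is locally constant on $Y$. It extends to a function $g_n\in C_c^\infty(\R)$ whose derivative vanishes near $Y$. Define $f_n$ on the tetrahedron by
\[
 f_n\big(\gamma(u,v,r)\big):=(1-r)\,g_n(u)+r\,\big(g_n(v)+1\big).
\]
This function is well defined and continuous. In the interior it is smooth, with Euclidean gradient
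\[
 \nabla f_n=\Big(g_n'(u),\ g_n'(v),\ 1+g_n(v)-g_n(u)+ug_n'(u)-vg_n'(v)\Big).
\]
It is therefore Lipschitz, and we extend it to a bounded Lipschitz function on $\R^3$.

On $\Sigma_k$ we have $|\nabla f_n|=|1+(T_ks)_n-s_n|$, which equals $0$ if $k\le n$ and $1$ if $k>n$. On $a(Y)$, the function $f_n$ agrees with $x\mapsto g_n(x_1)$, whose gradient vanishes there. By locality of the minimal relaxed slope \cite[Section~4]{AGS}, $|Df_n|=0$ a.e.\ on $a(Y)$. The same holds on $b(Y)$. Altogether,
\[
 |Df_n|\le1,\qquad|Df_n|\to0\ \text{ a.e.},\qquad\ip{f_n}{\nu-\mu}=1 .
\]
Suppose that $(\rho,c)$ is an admissible curve from $\mu$ to $\nu$. For $\lambda>0$, apply \eqref{eq:CI} to $\lambda f_n$:
\[
 \lambda\le\frac12\int_0^1c_r^2\dd r+\frac{\lambda^2}2\int_0^1\ip{|Df_n|^2}{\rho_r}\dd r .
\]
The last integral tends to zero as $n\to\infty$, by dominated convergence. Since $\lambda$ is arbitrary, this contradicts $c\in L^2(0,1)$.

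\medskip
\emph{Step 4: irreducibility.} Let $q$ be invariant. By \eqref{eq:wug}, $q(\omega_0)=q(\omega_{1/2})=q(\omega_1)$ almost surely, for each $k$. As $\omega_{1/2}$ has law $\m_k$ and $p(T_kY_k)\to1$, it suffices to show that $Q:=q\circ a$ is $p$-a.e.\ constant.

Let $s\in Y_k$, and let $s'$ be obtained by lowering $s_k$ by $1$. Then $s'\in Y_{k+1}$ and $T_{k+1}s'=T_ks$, so $Q(s')=Q(s)$ for a.e.\ such $s$. Thus, on $Y_{k+1}$, the function $Q$ does not depend on the $k$-th coordinate. For a.e.\ $s\in Y_l$ we may consequently replace $s_{l-1},s_{l-2},\dots,s_1$ by $2$, one after the other, without changing $Q$. It follows that $Q\mathbf 1_{Y_l}$ depends only on $(s_n)_{n\ge l}$. Since $p(Y_l)\to1$, Kolmogorov's zero--one law shows that $Q$ is constant.
\end{proof}

\begin{remark}
Step 3 only uses Lipschitz functions. The two distances therefore still differ if test functions and subsolutions are required to be Lipschitz in space.
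\end{remark}

\section{The Benamou--Brenier formula under concentration}\label{sec:BB}

The functions $f_n$ in the previous section have gradient at most $1$, and yet their values are spread over intervals of length $2^n$. In this section we prove that equality of the two distances holds when such behaviour is excluded.

\subsection{The concentration property}

\begin{definition}[Concentration]
A gradient structure has the \emph{concentration property} if, for every sequence $f_n\in\cA$ with $0\le f_n\le1$ and $\||Df_n|\|_\infty\to0$, there are invariant functions $q_n$ such that $f_n-q_n\to0$ in measure.
\end{definition}

\begin{theorem}[Benamou--Brenier formula]\label{thm:BB}
Assume the concentration property. Then, for every pair $(\mu,\nu)$,
\[
 \sC(\mu,\nu)=\sC_*(\mu,\nu)=\sS(\mu,\nu).
\]
In particular, $W=W_*$.
\end{theorem}

No bounds or moment conditions are imposed on $\mu$ and $\nu$. The hypothesis is usually easy to verify.

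\begin{proposition}\label{prop:criteria}
Each of the following conditions implies the concentration property.
\begin{enumerate}[(i)]
\item For every $r>0$ there is $C_r<\infty$ such that
\[
 \big\|f-\mathbb E_\m[f\mid\cI]\big\|_{L^2}^2\le C_r\int|Df|^2\dd\m+r\|f\|_\infty^2\qquad\text{for all }f\in\cA .
\]
\item The set $\{f\in\cL:0\le f\le1\}$ is relatively compact in $L^2$.
\item The structure comes from a Dirichlet form whose semigroup $P_t$ has an integral kernel with respect to $\m$ for every $t>0$.
\end{enumerate}
\end{proposition}

For trivial $\cI$, condition (i) is the weak Poincar\'e inequality of R\"ockner and Wang \cite{RW}, which is weaker than a spectral gap.

\begin{proof}
Under (i), take $q_n=\mathbb E_\m[f_n\mid\cI]$. Under (ii), every subsequence of $(f_n)$ has a limit point in $L^2$, which is invariant by (A2). The $L^2$-distance from $f_n$ to the invariant functions thus tends to zero.

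Finally, (iii) implies (ii). Indeed, $P_t$ maps uniformly bounded, weakly convergent sequences to a.e.\ convergent ones, so the image of $\{0\le f\le1\}$ is relatively compact in $L^2$. Moreover, $\|f-P_tf\|_{L^2}^2\le t\,\mathcal E(f)$ tends to zero as $t\to0$, uniformly on $\cL$.
\end{proof}

\subsection{The remainder of a partial transport}

Theorem~\ref{thm:dual} moves all but a small amount of mass. The remainder, however, may be very expensive to transport. The main step in proving Theorem~\ref{thm:BB} is to show that it becomes cheap if a fixed fraction of the whole mass is held back as well.

\begin{proposition}[Remainder estimate]\label{prop:remainder}
Assume the concentration property. Let $\sC_*(\mu,\nu)<\infty$, and let $(\alpha_n,\beta_n)$ be as in Theorem~\ref{thm:dual}(ii). Then, for every $\delta\in(0,1)$,
\[
 \limsup_{n\to\infty}\sC_*\big(\mu-(1-\delta)\alpha_n,\ \nu-(1-\delta)\beta_n\big)\le3\delta\,\sC_*(\mu,\nu).
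\]
\end{proposition}

We need two lemmas. To a subsolution $\varphi$ we attach its mean and its drop over the middle third of the time interval:
\[
 \bar\varphi:=3\int_{1/3}^{2/3}\varphi_t\dd t,\qquad g:=\varphi_{1/3}-\varphi_{2/3}\ge0 .
\]
By monotonicity in time,
\begin{equation}\label{eq:order}
 \varphi_1\le\varphi_{2/3}\le\bar\varphi\le\varphi_{1/3}\le\varphi_0 .
\end{equation}

\begin{lemma}\label{lem:twopoint}
For every subsolution $\varphi$, all $x,y\in K$, and $0<s\le\frac13$,
\begin{align}
 \varphi_1(y)-\varphi_0(x)&\le\tfrac32\sd^2(x,y)-\tfrac12\big(g(x)+g(y)\big),\label{eq:gain}\\
 |\bar\varphi(y)-\bar\varphi(x)|&\le\tfrac1{2s}\sd^2(x,y)+3s\big(g(x)+g(y)\big).\label{eq:loss}
\end{align}
\end{lemma}

\begin{proof}
Write $\sd=\sd(x,y)$, which we may assume finite. By \eqref{eq:HL} and \eqref{eq:order},
\begin{align*}
 \varphi_1(y)&\le\varphi_{2/3}(x)+\tfrac32\sd^2\le\varphi_0(x)-g(x)+\tfrac32\sd^2,\\
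 \varphi_1(y)&\le\varphi_{1/3}(y)-g(y)\le\varphi_0(x)-g(y)+\tfrac32\sd^2 .
\end{align*}
Averaging these gives \eqref{eq:gain}. Next, shifting time by $s$ in the integral at $y$, we find
\begin{align*}
 \bar\varphi(y)-\bar\varphi(x)
 &\le3\int_{1/3}^{2/3-s}\big(\varphi_{t+s}(y)-\varphi_t(x)\big)\dd t+3s\big(\varphi_{1/3}(y)-\varphi_{2/3}(x)\big)\\
 &\le\Big(\frac1{2s}-\frac32\Big)\sd^2+3s\Big(g(x)+g(y)+\frac32\sd^2\Big),
\end{align*}
where \eqref{eq:HL} was used in both terms. Since $s\le\frac13$, this and the symmetry in $x,y$ prove \eqref{eq:loss}.
\end{proof}

The next lemma is the only place where concentration enters.

\begin{lemma}\label{lem:tight}
Assume the concentration property. Let $\sigma\ll\m$ be a finite measure and let $\eta,R>0$. There exists $T>0$ such that every subsolution $\varphi$ admits an invariant function $q$ with
\[
 \sigma\big(\{|\bar\varphi-q|>T\}\big)\le\eta+\frac6R\int g\dd\sigma .
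\]
\end{lemma}

\begin{proof}
There is $\ell>0$ such that every $f\in\cL$ with $0\le f\le\ell$ admits a set $I\in\cI$ with
\begin{equation}\label{eq:setform}
 \sigma(\{f=0\}\setminus I)+\sigma(\{f=\ell\}\cap I)\le\eta/4 .
\end{equation}
Otherwise, take a counterexample $f_n$ for each $\ell=n$, and choose invariant $q_n$ with $f_n/n-q_n\to0$ in measure. For $I=\{q_n<\frac12\}$, the left-hand side of \eqref{eq:setform} is at most $\sigma(\{|f_n/n-q_n|\ge\frac12\})$. This tends to zero, a contradiction.

Fix $T$ with $\frac23(T-2R)>\ell^2$. Given $\varphi$, let $q$ be a bounded conditional median of $\bar\varphi$ given $\cI$ under $\sigma$. Thus $q$ is invariant, and each of the sets $\{\bar\varphi\le q\}$ and $\{\bar\varphi\ge q\}$ carries at least half of the $\sigma$-measure of every set in $\cI$. Put
\[
 N:=\{g>R\},\qquad A:=\{\bar\varphi\le q\}\setminus N,\qquad B:=\{\bar\varphi>q+T\}\setminus N .
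\]
The subsolution $\psi:=\varphi-q$ satisfies $\psi_{1/3}\le R$ on $A$ and $\psi_{2/3}\ge T-R$ on $B$. Lemma~\ref{lem:sep} provides $f\in\cL$ with $0\le f\le\ell$, $f=0$ on $A$, and $f=\ell$ on $B$. Let $I$ be as in \eqref{eq:setform}. The median property gives $\frac12\sigma(X\setminus I)\le\sigma(N)+\sigma(A\setminus I)$, and therefore
\[
 \sigma(\{\bar\varphi>q+T\})\le\sigma(N)+\sigma(B\cap I)+\sigma(X\setminus I)\le3\sigma(N)+\eta/2 .
\]
The same bound holds for $\{\bar\varphi<q-T\}$. To see this, use $A=\{\bar\varphi<q-T\}\setminus N$ and $B=\{\bar\varphi\ge q\}\setminus N$, and apply the median property on $I$. We conclude by Markov's inequality for $\sigma(N)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:remainder}]
Write $S:=\sC_*(\mu,\nu)$, $\sigma:=(\mu+\nu)\m$, and
\[
 r_0:=\mu-\alpha_n,\qquad r_1:=\nu-\beta_n,\qquad\eps_n:=|r_0|=|r_1| .
\]
Let $\pi$ and $\pi_n$ be optimal couplings on $K\times K$ for $(\mu,\nu)$ and $(\alpha_n,\beta_n)$. By Theorem~\ref{thm:dual} we have $\int\sd^2\dd\pi=S$ and $\limsup_n\int\sd^2\dd\pi_n\le S$. We take $n$ so large that $\pi_n$ has finite cost.

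\medskip
\emph{Step 1: uniform integrability.} We claim that
\begin{equation}\label{eq:UI}
 \lim_{L\to\infty}\limsup_{n\to\infty}\omega_n(L)=0,\qquad\text{where }\ \omega_n(L):=\int(\sd^2-L^2)_+\dd(\pi+\pi_n).
\end{equation}
Let $S_L$ be the minimal cost for $(\mu,\nu)$ with respect to $(\sd\wedge L)^2$. Then $S_L\uparrow S$ by Proposition~\ref{prop:Kant}. Adding any coupling of $r_0$ and $r_1$ to $\pi_n$ shows that $\int(\sd\wedge L)^2\dd\pi_n\ge S_L-L^2\eps_n$. Hence $\limsup_n\int(\sd^2-L^2)_+\dd\pi_n\le S-S_L$. The contribution of $\pi$ vanishes by dominated convergence.

\medskip
\emph{Step 2: the mass held back.} Let $\varphi$ be a subsolution. The pair in the statement equals $\delta(\mu,\nu)+(1-\delta)(r_0,r_1)$, so we must bound $\delta J_{\mu,\nu}(\varphi)+(1-\delta)J_{r_0,r_1}(\varphi)$. Integrating \eqref{eq:gain} against $\pi$ gives
\begin{equation}\label{eq:step2}
 \delta J_{\mu,\nu}(\varphi)\le\frac32\delta S-\frac\delta2\int g\dd\sigma .
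\end{equation}
The negative term will absorb all terms that depend on $\varphi$.

\medskip
\emph{Step 3: the mass left behind.} Fix $L,\eta>0$ and set
\[
 s:=\frac\delta{24},\qquad R:=\frac{24L^2}{s\delta}.
\]
Let $T$ and $q$ be given by Lemma~\ref{lem:tight}; recall that $T$ depends neither on $\varphi$ nor on $n$. By \eqref{eq:invariant}, $q(x)=q(y)$ for $(\pi+\pi_n)$-a.e.\ $(x,y)$. In particular $\ip q{r_1-r_0}=0$. With $u:=\bar\varphi-q$, \eqref{eq:order} thus yields
\[
 J_{r_0,r_1}(\varphi)\le\ip{\bar\varphi}{r_1-r_0}=\ip u{r_1-r_0}.
\]

Let $w$ be the difference between $u$ and its truncation to $[-T,T]$. The truncated part contributes at most $2T\eps_n$. The function $w$ is a $1$-Lipschitz function of $u$, and it vanishes outside $E:=\{|u|>T\}$. Let $Z$ be the set of $(x,y)$ with $x\in\hat E$ or $y\in\hat E$. Since the marginals of $\pi+\pi_n$ are dominated by $2\mu$ and $2\nu$, we have $(\pi+\pi_n)(Z)\le2\sigma(E)$. Using \eqref{eq:loss}, we obtain
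\begin{align*}
 \ip w{r_1-r_0}
 &=\int\big(w(y)-w(x)\big)\dd(\pi-\pi_n)
 \le\int_Z|\bar\varphi(y)-\bar\varphi(x)|\dd(\pi+\pi_n)\\
 &\le\frac{L^2}s\sigma(E)+\frac{\omega_n(L)}{2s}+6s\int g\dd\sigma .
\end{align*}
We insert the bound on $\sigma(E)$ from Lemma~\ref{lem:tight}. Since $6s=6L^2/(sR)=\delta/4$, this gives
\begin{equation}\label{eq:step3}
 J_{r_0,r_1}(\varphi)\le2T\eps_n+\frac{L^2\eta}s+\frac{\omega_n(L)}{2s}+\frac\delta2\int g\dd\sigma .
\end{equation}

\medskip
\emph{Combination of both bounds.} The right-hand side of \eqref{eq:step3} is nonnegative, so it also bounds $(1-\delta)J_{r_0,r_1}(\varphi)$. Adding \eqref{eq:step2}, the integrals of $g$ cancel. Taking the supremum over $\varphi$, we arrive at
\[
 \tfrac12\sC_*\big(\mu-(1-\delta)\alpha_n,\ \nu-(1-\delta)\beta_n\big)\le\frac32\delta S+2T\eps_n+\frac{L^2\eta}s+\frac{\omega_n(L)}{2s}.
\]
Let first $n\to\infty$, then $\eta\to0$, and finally $L\to\infty$, using \eqref{eq:UI}.
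\end{proof}

The theorem now follows by iteration.

\begin{proof}[Proof of Theorem~\ref{thm:BB}]
By Theorem~\ref{thm:dual}(i) it suffices to prove $\sC(\mu,\nu)\le\sC_*(\mu,\nu)$ when the right-hand side is finite. Fix $\eta>0$ and set $(\mu^0,\nu^0):=(\mu,\nu)$.

Given a pair $(\mu^k,\nu^k)$ of finite dual cost, apply Proposition~\ref{prop:remainder} to it with $\delta$ small, and then take $n$ large. The remainder is a pair $(\mu^{k+1},\nu^{k+1})$ with $\mu^{k+1}\le\mu^k$, $\nu^{k+1}\le\nu^k$, and
\begin{gather*}
 |\mu^{k+1}|\le\tfrac12|\mu^k|,\qquad\sC_*(\mu^{k+1},\nu^{k+1})\le2^{-k}\eta,\\
 \sC(\mu^k-\mu^{k+1},\nu^k-\nu^{k+1})\le\sC_*(\mu^k,\nu^k)+2^{-k}\eta .
\end{gather*}
The pairs $(\mu^k-\mu^{k+1},\nu^k-\nu^{k+1})$, $k\ge0$, add up to $(\mu,\nu)$. Hence \eqref{eq:subadd} gives $\sC(\mu,\nu)\le\sC_*(\mu,\nu)+4\eta$. As $\eta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Comparison with the Wasserstein distance}

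Finally, let $(X,d)$ be a complete separable metric space with $\operatorname{supp}\m=X$, endowed with the structure of Example~\ref{ex:settings}(i). Let $W_2$ be the usual Wasserstein distance. It is shown in \cite{AES} that $W_2\le W$. The space has the \emph{Sobolev-to-Lipschitz property} if every $f\in\cL$ has a $1$-Lipschitz representative. For related characterisations of this property by test plans, see \cite{CS}.

\begin{corollary}
We have $W(\mu,\nu)=W_*(\mu,\nu)=W_2(\mu\m,\nu\m)$ for all probability densities $\mu,\nu$ if and only if the Sobolev-to-Lipschitz property holds.
\end{corollary}

\begin{proof}
Assume the property. The Arzel\`a--Ascoli theorem and dominated convergence give condition (ii) of Proposition~\ref{prop:criteria}, so $W=W_*$.

Let $\varphi$ be a subsolution, with $\varphi_0$ and $\varphi_1$ represented by continuous functions. Let $x,y\in X$ and $\varphi_0(x)<a<b<\varphi_1(y)$. For $0<R<\sqrt{2(b-a)}$, Lemma~\ref{lem:sep} provides a $1$-Lipschitz function that equals $0$ near $x$ and $R$ near $y$. Thus $R\le d(x,y)$, and we infer that $\varphi_1(y)-\varphi_0(x)\le\frac12d^2(x,y)$ on $X\times X$. Integrating against an optimal plan yields $W_*\le W_2$.

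Conversely, assume $W=W_2$ and let $f\in\cL$. By \eqref{eq:CI-intro}, $|\ip f{\nu-\mu}|\le W(\mu,\nu)$. The means of $f$ over two sets $A,B$ of positive measure therefore differ by at most $\sup_{A\times B}d$. It follows that the means over the balls $B(x,r)$ converge as $r\to0$ to a $1$-Lipschitz function $\tilde f(x)$. It also follows that $|f-\tilde f(x)|\le r$ a.e.\ on $B(x,r)$. By separability, $f=\tilde f$ a.e.
\end{proof}

\end{document}
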